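# Adaptive covariance inflation prevents divergence of ensemble Kalman filters with model error

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ensemble Kalman filters are commonly protected against divergence by inflating the forecast covariance with a factor computed online from the innovations. We prove that this works. We consider observable, possibly unstable dynamics in dimension $d$ which are linear up to a bounded nonlinearity. The model and observation errors are unknown. They may be biased, non-Gaussian and correlated in time, and only a moment bound is assumed. For every ensemble size $N\ge d+1$, a broad class of inflation schemes keeps the filter error, the ensemble spread and the normalized error bounded in probability, uniformly in time and without tuning. The class contains innovation matching, likelihood and Bayesian estimates of the inflation, and the finite-size filter EnKF-N. For general smooth dynamics with small noise, the error stays at the noise level for polynomially long times.

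Two test problems mark the limits of the theory. If the inflation is constant, or is subject to an upper limit, then some scalar problem makes the filter diverge exponentially. If $N\le d$, then some linear problem defeats every scalar inflation scheme.

**Keywords:** data assimilation; ensemble Kalman filter; adaptive covariance inflation; model error; filter divergence; consistency

## 1. Introduction

A Kalman-type filter typically fails by becoming overconfident. Its forecast covariance falls far below the actual error, the observations receive too little weight, and the estimate leaves the true signal. In the ensemble Kalman filter (EnKF), model error, nonlinearity and sampling error all contribute to this. The standard remedy multiplies the covariance by an inflation factor [1]. Since a suitable factor is not known in advance, many schemes compute it from the innovations, following an idea that goes back to Jazwinski [2]. Some match the innovation variance [3, 4], some maximize a likelihood or a posterior density [5, 6], and the EnKF-N derives the factor from a hierarchical prior [7, 8]; see [9] for a review. Majda and Tong [10] point out that such methods rest on intuition rather than analysis. To our knowledge, none of these schemes has been proved to prevent divergence.

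The available accuracy theorems with inflation use a constant amount, chosen with knowledge of the problem. They assume full observations [11, 12], a squeezing property [13] or hyperbolicity [14], or they add a spectral projection to the algorithm [10]. Results without inflation assume a perfect linear model. They cover scalar signals [15], the multivariate sample covariance [16], square root filters with deterministic dynamics [17], and the mean-field limit [18].

The closest result is due to Tong, Majda and Kelly [19]. They show that an additive inflation, triggered by thresholds, keeps the ensemble bounded and ergodic when the dynamics are dissipative. This controls the size of the ensemble, but does not give tracking of an unstable signal. In a different setting, Boizot, Busvelle and Gauthier [20] obtain a convergent continuous-time observer by letting an innovation drive a high-gain parameter.

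Our starting point is an idea from Berry and Harlim's study of multiscale filtering [21]. Rather than identifying the model error, they adjust the parameters of an imperfect filter so that it is *consistent*, meaning that its covariance estimate agrees with its actual error. They measure this by the time average of
$$\mathcal C_n=\tfrac1d\,e_n^\top P_n^{-1}e_n, \tag{1.1}$$
where $e_n$ is the error and $P_n$ is the filter covariance. They advocate making the adjustment online, so that its feedback on the filter is included. They also note that a consistent filter need not be accurate. We show that observability closes this gap for an inflated EnKF, with $\mathcal C_n$ as the Lyapunov function. We address three questions:

1. Does online enforcement of consistency prevent divergence when the model error is unknown? Does the answer cover the schemes used in practice?
2. Does the conclusion extend to nonlinear dynamics?
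3. How many ensemble members are needed, and can the inflation be kept constant or bounded?

The true signal is a random sequence $x_n\in\mathbb R^d$, observed through $y_n=H_nx_n+v_n$. The filter uses a forecast model $f_n$ and positive definite matrices $Q$ and $R$, none of which has to be correct. From the analysis members $\hat x^i_{n-1}$, $1\le i\le N$, it generates the forecast
$$x_n^i=f_n(\hat x_{n-1}^i)+Q^{1/2}z_n^i .$$
Let $m_n$ and $P_n$ be the sample mean and covariance, and put
$$e_n=m_n-x_n,\qquad \delta_n=y_n-H_nm_n,\qquad S_n=H_nP_nH_n^\top .$$
The filter selects $\lambda_n>0$ and forms
$$\tilde x_n^i=m_n+\sqrt{\lambda_n}\,(x_n^i-m_n),\qquad K_n=\lambda_nP_nH_n^\top(\lambda_nS_n+R)^{-1}.$$
We treat both standard analysis steps. The *perturbed observation* filter sets
$$\hat x^i_n=\tilde x^i_n+K_n\big(y_n+R^{1/2}\eta_n^i-H_n\tilde x_n^i\big).$$
A *square root* filter takes any ensemble with mean $m_n+K_n\delta_n$ and covariance $(I-K_nH_n)\lambda_nP_n$.

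The $z_n^i$ and $\eta_n^i$ are standard Gaussian vectors, each independent of everything generated before it. We write $\mathcal F_n$ for everything generated up to the end of cycle $n$, and we take $f_n$ to be $\mathcal F_{n-1}$-measurable. The initial data $x_0,\hat x_0^i,\lambda_0$ are deterministic. We make two assumptions.

**I) Observability.** There are matrices $A_n$, possibly random and unknown to the filter, and constants $L,\ell$ with the following properties. The norms of $A_n$, $H_n$ and $(H_nH_n^\top)^{-1}$ are at most $L$. For all $n\ge\ell$ and all vectors $u_j$,
$$|u_n|\le L\sum_{j=n-\ell+1}^{n}|H_ju_j|+L\sum_{j=n-\ell+2}^{n}|u_j-A_ju_{j-1}|. \tag{1.2}$$
A constant observable pair $(A,H)$, with $H$ of full row rank, satisfies this with $\ell=d$.

**II) Model error.** For some $q>0$ we have $\sup_n\mathbb E\,\omega_n^q<\infty$, where
$$\omega_n=|v_n|+\max_i\big|f_n(\hat x^i_{n-1})-x_n-A_n(\hat x^i_{n-1}-x_{n-1})\big|.$$
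For example, let $|f_n(u)-A_nu|\le G$ for all $u$, and let $x_n=f_n(x_{n-1})+w_n$. Then $\omega_n\le|v_n|+|w_n|+2G$. The errors $w_n$ and $v_n$ need not be centered or independent.

Section 2 answers question 1, Section 3 answers question 2, and Section 4 answers question 3. Section 5 is a summary. The longer proofs are in Appendices A–C.

## 2. Linear Theory

### (a) Consistency conditions on the inflation factor

The measure (1.1) involves the true signal, so the filter cannot compute it. The filter can only compare $\delta_n$ with $S_n$. The following definition asks for a very weak form of agreement between them.

**Definition 2.1.** An inflation scheme is *admissible* if there are constants $\kappa\ge1$, $\alpha\ge\frac12$ and $\gamma\in[0,1)$ such that, for all $n\ge1$,
$$\lambda_n\ge1/\kappa, \tag{2.1}$$
$$|\delta_n|\le\kappa\Big[(1+\lambda_n)\big(1+\|S_n\|+\|S_n^{-1}\|\big)\Big]^\alpha, \tag{2.2}$$
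$$\lambda_n\le\gamma\lambda_{n-1}+\kappa(1+D_n^2),\qquad D_n^2=\delta_n^\top S_n^{-1}\delta_n. \tag{2.3}$$

Condition (2.2) requires a response to large innovations. Condition (2.3) forbids inflation that the recent innovations do not justify. Deflation is allowed. When $N\ge d+1$, the matrices $P_n$ and $S_n$ are almost surely invertible (Appendix A).

Our main result concerns
$$\Phi_n=\mathbb E\Big[\max_i|\hat x_n^i-x_n|^p+\mathcal C_n^{p/2}+\lambda_n^{p/2}\Big].$$

**Theorem 2.2.** *Let $N\ge d+1$, assume I) and II), and use either analysis step with an admissible scheme. Put $c=4\ell^2(\alpha+1)(2\alpha+7)$, and let $p>0$ satisfy $cp\le q$ and $cp<N-d$. Then*
$$\sup_{n\ge1}\Phi_n<\infty,\qquad \limsup_{n\to\infty}\Phi_n\le C .$$
*The constant $C$ depends only on $p$, $Q$, $R$, the dimensions, $N$, and the constants in I), II) and Definition 2.1. The bound on the supremum depends in addition on $\lambda_0$ and $E_0=3+\max_i|\hat x_0^i-x_0|$. If $\gamma=0$, then $\Phi_n\le C$ for all $n\ge C\log\log E_0$.*

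Thus $d+1$ members always keep the error bounded in probability, uniformly in time. If the errors have enough moments, then $N>d+2c$ gives a bounded mean square error. No step requires the inflation to exceed a problem-dependent threshold.

The proof is in Appendix B and rests on a dichotomy. Consider the product of the inflation factors over $2\ell$ cycles.

- If the product is large, then $\mathcal C_n$ has been divided by a large number.
- If it is moderate, then observability bounds the ensemble spread. By (2.2) the innovations were then moderate, and a second use of observability bounds the error itself.

Together the two cases give
$$1+\mathcal C_{n+2\ell}\le(\text{random factor})\,(1+\mathcal C_n)^\theta,\qquad\theta<1 .$$
Normalized errors have served as Lyapunov functions before [22, 10], with a linear contraction. A linear contraction can be destroyed by sampling error or model error. The power $\theta<1$ absorbs such errors whatever their size.

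### (b) Inflation schemes used in practice

Fix $\tau,\lambda_{\min}>0$, $\varrho\ge0$ and $\gamma\in[0,1)$, and write $B_\lambda=\lambda S_n+R$. We consider four schemes, all without an upper limit on $\lambda_n$.

1. *Direct consistency.* Take the smallest $\lambda\ge1$ with $\delta_n^\top B_\lambda^{-1}\delta_n\le\tau$.
2. *Innovation matching with time smoothing* [3, 4]. Take
$$\lambda_n=\max\Big\{\lambda_{\min},\ \gamma\lambda_{n-1}+(1-\gamma)\frac{|\delta_n|^2-\operatorname{tr}R}{\operatorname{tr}S_n}\Big\}.$$
3. *Likelihood and Bayesian estimates.* With $\bar\lambda=1+\gamma(\lambda_{n-1}-1)$, minimize
$$\log\det B_\lambda+\delta_n^\top B_\lambda^{-1}\delta_n+\varrho(\lambda-\bar\lambda)^2$$
over $\lambda\ge\lambda_{\min}$. For $\varrho=0$ this is the estimate of [5]. For $\varrho>0$ it is a batch form of [6], with a damped prior mean.
4. *The EnKF-N, in its form as a prior inflation* [8, 9]. Minimize
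$$\delta_n^\top B_\lambda^{-1}\delta_n+a_N/\lambda+b_N\log\lambda$$
over $\lambda>0$. Here $a_N$ and $b_N$ are fixed positive constants close to $N$.

**Corollary 2.3.** *All four schemes are admissible, with $\alpha=\frac12$ for schemes 1 and 2 and $\alpha=\frac32$ for schemes 3 and 4. Hence Theorem 2.2 applies to each of them, for every choice of their parameters.*

*Proof.* We drop the index $n$ where possible. Condition (2.1) is built into schemes 1–3.

For scheme 1 we have $|\delta|^2\le\tau\|B_\lambda\|$ and $\lambda\le\max(1,D^2/\tau)$.

For scheme 2 we have $|\delta|^2\le\operatorname{tr}R+\lambda\operatorname{tr}S/(1-\gamma)$. Also $|\delta|^2\le D^2\operatorname{tr}S$, so $\lambda_n\le\lambda_{\min}+\gamma\lambda_{n-1}+D^2$.

For the other two schemes put $\psi(\lambda)=\delta^\top B_\lambda^{-1}SB_\lambda^{-1}\delta$. Since $\lambda S\le B_\lambda$,
$$\frac{|\delta|^2}{\|S^{-1}\|\,\|B_\lambda\|^2}\le\psi(\lambda)\le\frac{D^2}{\lambda^2}. \tag{2.4}$$

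In scheme 3 the derivative of the objective is nonnegative at the minimizer. Hence
$$\psi(\lambda)\le\operatorname{tr}(B_\lambda^{-1}S)+2\varrho\lambda\le d/\lambda_{\min}+2\varrho\lambda,$$
and (2.4) gives (2.2). To check (2.3), use coordinates in which $R=I$ and $S=\operatorname{diag}(s_j)$. The derivative of the first two terms of the objective is
$$\sum_j\frac{s_j}{1+\lambda s_j}\Big(1-\frac{\delta_j^2}{1+\lambda s_j}\Big).$$
It is positive for $\lambda\ge D^2$, because $\delta_j^2\le D^2s_j$. Hence $\lambda_n\le\max(\lambda_{\min},\bar\lambda,D^2)$.

In scheme 4 the minimizer satisfies $\psi(\lambda)=b_N/\lambda-a_N/\lambda^2$. Thus $\lambda\ge a_N/b_N$ and $\psi(\lambda)\le b_N^2/a_N$. The two sides of (2.4) now give (2.2) and $b_N\lambda\le a_N+D^2$. ∎

The proof of Theorem 2.2 also covers three variants.

*Estimated covariances.* Only upper and lower bounds on $Q$ and $R$ are used. They may therefore be updated online, as in [21], within a compact set of positive definite matrices.

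*Larger state spaces.* The model $f_n$ enters only through the $N$ vectors $f_n(\hat x^i_{n-1})$. Suppose the observations depend on a $d$-dimensional linear projection of a larger state, and that this projection satisfies I) and II). Then $d+1$ members control the error of the projection, whatever the full dimension.

*Deterministic treatment of $Q$.* One may add $Q$ to the forecast covariance by a square root transformation [23] instead of by sampling. With a square root analysis, the restriction $cp<N-d$ then disappears for every $N\ge d+1$; see the end of Appendix B. For linear $f_n$ this is the Kalman filter with an adaptive fading factor.

## 3. Extension of the Linear Theory to Nonlinear Dynamics

We now consider
$$x_n=f(x_{n-1})+\epsilon w_n,\qquad y_n=Hx_n+\epsilon v_n,$$
where $Df$ is Lipschitz and $0<\epsilon\le1$. The errors $w_n,v_n$ are arbitrary, with moments of all orders bounded uniformly in $n$ and $\epsilon$. The filter uses $f$, $\epsilon^2Q$ and $\epsilon^2R$. Its scheme is assumed admissible when applied to $\delta_n/\epsilon$ and $S_n/\epsilon^2$. The four schemes above are invariant under this scaling.

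We assume I) for $A_n=Df(x_{n-1})$, with constants independent of $\epsilon$. By continuity, this holds for small $\epsilon$ if $H$ has full row rank, $w_n$ is bounded, and the signal stays in a compact set on which
$$u\mapsto\big(Hu,Hf(u),\dots,Hf^{\ell-1}(u)\big)$$
has an injective derivative. Chaotic dynamics and scalar observations are allowed.

**Theorem 3.1.** *Let $N\ge d+1$ and $0<p<(N-d)/c$. Suppose that the initial members lie within $\epsilon$ of $x_0$. There is a constant $C$, independent of $\epsilon$, such that for all $n\ge1$ and $\Theta>0$,*
$$\mathbb P\Big(\max_i|\hat x^i_n-x_n|>\Theta\epsilon\Big)\le C\Theta^{-p}+Cn\,\epsilon^{p/2}.$$

*Proof.* Define $f_n(u)=f(u)$ if $|u-x_{n-1}|\le\sqrt\epsilon$, and $f_n(u)=f(x_{n-1})+A_n(u-x_{n-1})$ otherwise. Run an auxiliary filter with the model $f_n$ and the same random draws.

By Taylor's formula, $f_n$ differs from the linearization of $f$ at $x_{n-1}$ by at most $C\epsilon$. In units of $\epsilon$, the auxiliary filter therefore satisfies II) with $\omega_n\le C+|w_n|+|v_n|$. Theorem 2.2 gives
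$$\sup_n\mathbb E\max_i|\hat x_n^i-x_n|^p\le C\epsilon^p$$
for this filter.

The two filters agree through cycle $n$, unless an auxiliary member is farther than $\sqrt\epsilon$ from the signal at an earlier cycle. By Markov's inequality, that event has probability at most $Cn\epsilon^{p/2}$. A second use of Markov's inequality completes the proof. ∎

The error thus remains of order $\epsilon$ for all $n\ll\epsilon^{-p/2}$, and $p$ can be taken to grow linearly with $N-d$.

## 4. The role of upper limits and of the ensemble size

Implementations often restrict the size of the inflation. We call a scheme *capped at $\Lambda$* if $1/\kappa\le\lambda_n\le\Lambda$, and if (2.2) holds whenever $\lambda_n<\Lambda$. Examples are the constant inflation $\lambda_n\equiv\Lambda$ and the four schemes above truncated at $\Lambda$. For a given problem, a high enough cap does no harm.

**Theorem 4.1.** *Let $N\ge d+1$ and $0<p<(N-d)/c$. Assume I), and suppose that $\omega_n$ is uniformly bounded. There is a $\Lambda_0$, depending on the problem and on $\kappa,\alpha,p$, such that $\sup_n\Phi_n<\infty$ for every scheme capped at some $\Lambda\ge\Lambda_0$.*

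However, no cap can be chosen in advance. We say that a filter *diverges* if the following holds. When all members start at one point at distance $E$ from $x_0$,
$$\mathbb P\Big(\liminf_{n\to\infty}\tfrac1n\log|e_n|>0\Big)\longrightarrow1\qquad\text{as }E\to\infty .$$

**Theorem 4.2.** *Fix $N\ge2$, $\kappa$, $\alpha$ and $\Lambda$. There is a scalar problem satisfying I) and II), with a smooth and exact forecast model and bounded $\omega_n$, on which the square root filter diverges for every scheme capped at $\Lambda$.*

The forecast model in this example is a staircase with average slope two. A small ensemble usually lies on one flat step and does not detect the instability. By Theorem 2.2, every admissible scheme tracks this signal.

The condition on the ensemble size is also sharp.

**Theorem 4.3.** *Let $2\le N\le d$. There is a fully observed linear Gaussian problem, with no model error, on which both filters diverge for every scalar inflation scheme.*

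Theorem 4.1 is proved in Appendix B, and Theorems 4.2 and 4.3 are proved in Appendix C.

## 5. Summary and discussion

We have shown that a weak form of consistency, enforced online on the innovations, prevents divergence of the EnKF. The only requirement on the unknown errors is a moment bound. The result holds for the main families of adaptive inflation schemes and for every ensemble size $N\ge d+1$. It fails in general for smaller ensembles and for bounded inflation.

The theory has several limits. It bounds the error and $\mathcal C_n$, but it does not assert that $\mathcal C_n$ averages to one or that the filter is optimal. As [21] shows, optimality generally requires correcting the forecast dynamics as well as the covariance. The constant $c$ is surely not sharp. We need $Q>0$, although it may be arbitrarily small. We also need observability, since a scalar inflation amplifies the spread in directions that are never observed. For general nonlinear dynamics, our result is local and holds on long but finite intervals.

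Theorem 4.3 shows that a guarantee for ensembles smaller than the state dimension must use further structure. Localized filters with spatially varying inflation are the natural next case.

## Appendix A. Estimates for one assimilation cycle

Put $k=N-1$, and fix an $N\times k$ matrix $O$ with orthonormal columns orthogonal to $(1,\dots,1)^\top$. The anomaly matrices are
$$X_n=k^{-1/2}[x_n^1\cdots x_n^N]\,O,\qquad Y_n=k^{-1/2}[\hat x_n^1\cdots\hat x_n^N]\,O,$$
so that $P_n=X_nX_n^\top$. The matrices $Z_n=[z_n^1\cdots z_n^N]O$ and $Z_n'=[\eta_n^1\cdots\eta_n^N]O$ have independent standard Gaussian entries.

Let $\hat e_n$ be the error of the analysis mean, and let $\bar\eta_n=R^{1/2}N^{-1}\sum_i\eta^i_n$. For square root filters we set $\eta_n^i=0$.

For a matrix $X$ define
$$|u|_X=\min\{|b|:Xb=u\}\in[0,\infty].$$
This satisfies the triangle inequality, and $|u|_X^2=u^\top(XX^\top)^{-1}u$ when $X$ has full row rank. We write
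$$V_n=|e_n|_{X_n},\qquad \hat V_n=|\hat e_n|_{Y_n},\qquad W_n=1+V_n,\qquad \mu_n=\sqrt{1+\lambda_n}.$$
Thus $V_n^2=d\,\mathcal C_n$.

The first lemma is a small-ball estimate of the kind used in smoothed analysis [24].

**Lemma A.1.** *Let $k\ge d$ and $\nu=k-d+1$. Let $X=Y+GZ$, where $Y$ and $G$ are deterministic of sizes $d\times k$ and $d\times j$, and $Z$ has independent standard Gaussian entries. Then*
$$\mathbb P\Big(\sup_{|h|\le1}|Gh|_X>t\Big)\le j^{1+\nu/2}\,t^{-\nu}.$$

*Proof.* Fix a unit vector $h$ with $u=Gh\ne0$. Write $X=Y'+uz^\top$, where $z=Z^\top h$ and $Y'=Y+G(I-hh^\top)Z$ are independent, and condition on $Y'$.

The subspace $E=\{b:Y'b\in\mathbb Ru\}$ has dimension at least $\nu$. There is a $b_0\in E$ such that $Y'b=(b_0\cdot b)u$ for $b\in E$. Let $b_1$ be the projection of $b_0+z$ onto $E$. Then $Xb=(b_1\cdot b)u$ for $b\in E$, so $|u|_X\le1/|b_1|$.

The projection of $b_1$ onto a fixed $\nu$-dimensional subspace of $E$ has density at most $(2\pi)^{-\nu/2}$. Hence $\mathbb P(|b_1|<s)\le(2s)^\nu(2\pi)^{-\nu/2}\le s^\nu$. Apply this to the $j$ coordinate vectors $h$ and use the triangle inequality. ∎

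We next record the algebra of the analysis step, omitting the index $n$. Put $\tilde X=\sqrt\lambda X$ and $J=R^{-1/2}H\tilde X$. Then
$$K=\tilde X(I+J^\top J)^{-1}J^\top R^{-1/2},\qquad (I-KH)\tilde X=\tilde X(I+J^\top J)^{-1}. \tag{A.1}$$
It follows that $Y=\tilde XT$, where
$$T=(I+J^\top J)^{-1}\big(I+k^{-1/2}J^\top Z'\big)\qquad\text{or}\qquad T=(I+J^\top J)^{-1/2}O'. \tag{A.2}$$
The first formula holds for perturbed observations. The second holds for square root filters, with $O'$ orthogonal, because two $d\times k$ matrices with the same product $YY^\top$ differ by an orthogonal right factor. Moreover $HY=R^{1/2}JT$, and in both cases
$$\|T\|\le1+\|Z'\|,\qquad\|JT\|\le1+\|Z'\|. \tag{A.3}$$

Now let $N\ge d+1$. Define $\zeta_n=\sup_{|h|\le1}|K_nh|_{Y_n}$ and
$$\xi_n=2+\omega_n+\max_i|z_n^i|+\max_i|\eta_n^i|+\|P_n^{-1}\|^{1/2}+\zeta_n .$$
We apply Lemma A.1 conditionally, with $\nu=N-d$.

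- The choice $G=k^{-1/2}Q^{1/2}$ bounds the tail of $\|P_n^{-1}\|^{1/2}$. In particular $P_n$ is almost surely invertible.
- The choice $G=k^{-1/2}K_nR^{1/2}$ bounds the tail of $\zeta_n$ for perturbed observations.
- For square root filters, (A.1) and (A.2) give $\zeta_n\le\|R^{-1/2}\|$.

Therefore
$$\sup_n\mathbb E\,\xi_n^t<\infty\qquad\text{for }0<t\le q,\quad t<N-d. \tag{A.4}$$
This bound depends on the inflation scheme and the initial ensemble only through the moment bound in II).

Below, $C$ denotes constants with the dependence stated in Theorem 2.2.

**Lemma A.2.** *Under (2.1), for all $n\ge1$,*
$$X_n=A_nY_{n-1}+U_n,\qquad e_n=A_n\hat e_{n-1}+u_n,\qquad\|U_n\|+|u_n|\le C\xi_n, \tag{A.5}$$
$$\hat e_n=e_n+K_n(\delta_n+\bar\eta_n)=(I-K_nH_n)e_n+K_n(v_n+\bar\eta_n), \tag{A.6}$$
$$\|T_n\|+\|H_nY_n\|\le C\xi_n,\qquad\|K_n\|\le C\mu_n\|X_n\|, \tag{A.7}$$
$$\hat V_n\le C\xi_n^2\Big(1+\frac{V_n}{\mu_n}\Big),\qquad V_{n+1}\le C\xi_n^2\xi_{n+1}^2\Big(1+\frac{V_n}{\mu_n}\Big). \tag{A.8}$$

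*Proof.* The vector $x_n^i-x_n-A_n(\hat x^i_{n-1}-x_{n-1})$ has norm at most $C\xi_n$. Taking anomalies and means gives (A.5). Equation (A.6) follows from $\delta_n=v_n-H_ne_n$, and (A.7) follows from (A.1) and (A.3).

For (A.8), write $e_n=\tilde X_nb$ with $|b|=V_n/\sqrt{\lambda_n}$. By (2.1), $|b|\le CV_n/\mu_n$. For perturbed observations,
$$(I-K_nH_n)e_n=Y_nb-k^{-1/2}K_nR^{1/2}Z_n'b .$$
For square root filters, (A.1) and (A.2) give $|(I-K_nH_n)e_n|_{Y_n}\le|b|$. In both cases (A.6) yields
$$\hat V_n\le|b|+C\zeta_n\xi_n(|b|+1),$$
which is the first bound.

Next write $\hat e_n=Y_nb'$ with $|b'|=\hat V_n$. By (A.5),
$$e_{n+1}=X_{n+1}b'-U_{n+1}b'+u_{n+1}.$$
Since $|u|_{X_{n+1}}\le\xi_{n+1}|u|$ for all $u$, we get $V_{n+1}\le C\xi_{n+1}^2(1+\hat V_n)$. This gives the second bound. ∎

## Appendix B. Contraction of the consistency measure

Write $\Xi_{i,j}=\max_{i\le n\le j}\xi_n$. We first show that the spread is controlled by the recent inflation factors alone.

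**Lemma B.1.** *For $n\ge\ell$,*
$$\|Y_n\|\le C\,\Xi_{n-\ell+1,n}^{\ell}\;\mu_{n-\ell+2}\cdots\mu_n .$$
*For $1\le n<\ell$ we have $\|Y_n\|\le C\,\Xi_{1,n}^\ell\,\mu_1\cdots\mu_n\,(1+\|Y_0\|)$.*

*Proof.* Let $n\ge\ell$. Put $\Gamma_n=I$ and $\Gamma_{j-1}=\sqrt{\lambda_j}\,T_j\Gamma_j$. For a unit vector $b$ set $s_j=Y_j\Gamma_jb$. Since $Y_j=(A_jY_{j-1}+U_j)\sqrt{\lambda_j}\,T_j$, we have
$$s_j-A_js_{j-1}=U_j\Gamma_{j-1}b,\qquad H_js_j=(H_jY_j)\Gamma_jb .$$
By (A.5) and (A.7), every such term occurring in (1.2) obeys the claimed bound. Hence so does $s_n=Y_nb$.

For $n<\ell$, iterate the inequality $\|Y_j\|\le C\xi_j\mu_j(\|Y_{j-1}\|+\xi_j)$. ∎

Set
$$\beta=2\alpha+1\ge2,\qquad\theta=\frac{\beta}{\beta+1},\qquad c_1=(\beta+6)\ell .$$
Then $c=2\ell c_1/(1-\theta)$.

**Lemma B.2.** *Let $n\ge1$, $\Xi=\Xi_{n,n+2\ell}$ and $M=\mu_n\cdots\mu_{n+2\ell-1}$. Under (2.1),*
$$W_{n+2\ell}\le C\,\Xi^{c_1}(1+V_n/M). \tag{B.1}$$
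*If (2.2) also holds at the times $n+\ell,\dots,n+2\ell-1$, then*
$$W_{n+2\ell}\le C\,\Xi^{c_1}M^\beta,\qquad W_{n+2\ell}\le C\,\Xi^{c_1}W_n^\theta. \tag{B.2}$$

*Proof.* Iterating (A.8) $2\ell$ times gives (B.1), because $\mu_j\ge1$ and $8\ell\le c_1$.

Put $n'=n+2\ell-1$ and $\mathcal M=\Xi^\ell M$, and let $n+\ell\le j\le n'$. Lemma B.1 at time $j-1$, together with (A.5), gives
$$\mu_j(\xi_j+\|X_j\|)\le C\mathcal M .$$
We have $\|S_j\|\le C\|X_j\|^2$ and $\|S_j^{-1}\|\le C\xi_j^2$. Hence (2.2) and (A.7) imply
$$|\delta_j|\le C\mathcal M^{2\alpha},\qquad\|K_j\|\le C\mathcal M .$$
The forecast errors satisfy
$$H_je_j=v_j-\delta_j,\qquad e_{j+1}-A_{j+1}e_j=A_{j+1}K_j(\delta_j+\bar\eta_j)+u_{j+1}.$$
Applying (1.2) at time $n'$ gives $|e_{n'}|\le C\mathcal M^\beta$, and so $V_{n'}\le C\,\Xi\,\mathcal M^\beta$. One more use of (A.8) gives
$$W_{n+2\ell}\le C\,\Xi^{5+\beta\ell}M^\beta,$$
which implies the first bound in (B.2).

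If $M\le W_n^{1/(\beta+1)}$, then $M^\beta\le W_n^\theta$. Otherwise $V_n/M\le W_n^\theta$, and we use (B.1). This proves the second bound. ∎

**Proof of Theorem 2.2.** Write $\|F\|_s=(\mathbb E|F|^s)^{1/s}$ for $s>0$. Put $t=cp$ and $r=2\ell p$, so that $t=c_1r/(1-\theta)$. By (A.4), the maximum of $\xi_j$ over any window of length $2\ell+1$ is bounded in $L^t$.

*The normalized error.* By (A.5), $W_1\le C\xi_1^2E_0$. Then (A.8) gives
$$W_n\le C\,\Xi_{1,n}^{c_1}E_0\qquad(1\le n\le2\ell). \tag{B.3}$$
By (B.2) and Hölder's inequality,
$$\|W_{n+2\ell}\|_r\le C\,\|\Xi_{n,n+2\ell}\|_t^{c_1}\,\|W_n\|_r^\theta\le C\|W_n\|_r^\theta .$$
Consequently
$$\|W_n\|_r\le C\,E_0^{\theta^j},\qquad j=\Big\lfloor\frac{n-1}{2\ell}\Big\rfloor. \tag{B.4}$$

*The inflation factor.* Since $D_n=|v_n-H_ne_n|_{H_nX_n}\le V_n+C\xi_n^2$, condition (2.3) gives
$$\lambda_n\le\gamma\lambda_{n-1}+C\xi_n^4W_n^2 .$$
Moreover $\|\xi_n^4W_n^2\|_{r/4}\le\|\xi_n\|_{2r}^4\|W_n\|_r^2$, and $2r\le t$. We sum the geometric series, using Minkowski's inequality if $r\ge4$ and subadditivity of $x\mapsto x^{r/4}$ otherwise. With (B.4), this shows that $\|\mu_n\|_{r/2}$ is bounded and that its upper limit is at most $C$. If $\gamma=0$, it is at most $C\|W_n\|_r$.

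*The ensemble error.* We have $|\hat e_n|\le\hat V_n\|Y_n\|$, and each member lies within $\sqrt k\,\|Y_n\|$ of the analysis mean. For $n\ge\ell$, (A.8) and Lemma B.1 therefore give
$$\max_i|\hat x_n^i-x_n|\le C\,\Xi_{n-\ell+1,n}^{\ell+2}\,W_n\,\mu_{n-\ell+2}\cdots\mu_n. \tag{B.5}$$
For $n<\ell$ the same bound holds with the window starting at time $1$ and an extra factor $1+\|Y_0\|\le CE_0$. Apply Hölder's inequality with
$$\frac1p=\frac1r+\frac1r+(\ell-1)\frac2r,$$
noting that $(\ell+2)r\le t$. This bounds the first term of $\Phi_n$. The other two terms are already bounded, since $p\le r/2$.

Finally, the right side of (B.4) is at most $C$ once $n\ge C\log\log E_0$. This gives the statement for $\gamma=0$. ∎

**Proof of Theorem 4.1.** Replace $\omega_n$ by its upper bound in the definition of $\xi_n$. Then Lemma A.1 gives $\mathbb E[\xi_n^t\mid\mathcal F_{n-1}]\le C$ for $t=cp$. In this proof $C$ does not depend on $\Lambda$.

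If (2.2) fails at one of the times required in Lemma B.2, then $M\ge\sqrt\Lambda$ and we use (B.1). Otherwise we use (B.2). Since $W^\theta\le W\Lambda^{-1/2}+\Lambda^{\beta/2}$, in either case
$$W_{n+2\ell}\le G_n\big(W_n+\Lambda^{(\beta+1)/2}\big),\qquad G_n=C\Lambda^{-1/2}\,\Xi_{n,n+2\ell}^{c_1}.$$
In a product $G_nG_{n+2\ell}\cdots$ of $j$ factors, alternate factors involve disjoint windows. We separate the even and odd factors by the Cauchy–Schwarz inequality and condition successively. As $2c_1r\le t$, the product has $L^r$ norm at most $(C\Lambda^{-1/2})^j$. The initial factor (B.3) is treated as one more window.

For $\Lambda\ge4C^2$ the resulting series converges, so $\sup_n\|W_n\|_r<\infty$. Since $\lambda_n\le\Lambda$, the bound (B.5) completes the proof. ∎

**Deterministic treatment of $Q$.** Let $F$ be the anomaly matrix of the vectors $f_n(\hat x^i_{n-1})$. Write $F=(FF^\top)^{1/2}O_1$ with $O_1O_1^\top=I$. The deterministic forecast keeps the mean and sets $X_n=(FF^\top+Q)^{1/2}O_1$. Then $P_n\ge Q$ and $\|X_n-F\|\le\|Q\|^{1/2}$. Thus (A.5) still holds, and a square root analysis has $\xi_n\le C+\omega_n$. The proof above applies whenever $cp\le q$.

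## Appendix C. Two test problems with filter divergence

**Lemma C.1.** *Suppose that $|e_{n+1}|\ge g_n|e_n|-\rho_n$ for $n\ge1$, where $g_n>0$ and $\rho_n\ge0$. Put $\Pi_n=g_1\cdots g_n$. Assume that $\mathbb E\rho_n\le C$ and $\mathbb E\,\Pi_n^{-s}\le C\vartheta^n$ for some $s,\vartheta\in(0,1)$, with constants independent of the initial distance $E$. If $|e_1|\to\infty$ in probability as $E\to\infty$, then the filter diverges.*

*Proof.* By induction,
$$|e_{n+1}|\ge\Pi_n\big(|e_1|-\Sigma\big),\qquad\Sigma=\sum_{j\ge1}\rho_j/\Pi_j .$$
Subadditivity and the Cauchy–Schwarz inequality bound $\mathbb E\,\Sigma^{s/2}$ independently of $E$. By the Borel–Cantelli lemma, $\liminf n^{-1}\log\Pi_n>0$ almost surely. Hence the error grows exponentially on $\{|e_1|>\Sigma\}$, and the probability of this event tends to one. ∎

**Proof of Theorem 4.2.** Take $H=R=1$ and $Q=\sigma^2\le1$, and let $h\ge4+4\sqrt k$. Let $f$ be smooth and nondecreasing, with
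$$f(u)=2jh\qquad\text{for }|u-jh|\le h/2-1,\quad j\in\mathbb Z .$$
Then $|f(u)-2u|\le2h$. Let $x_n=f(x_{n-1})$, and let $v_n$ be uniform on $[-B,B]$, independently of everything generated earlier. Assumptions I) and II) hold with $A_n=2$, $\ell=1$ and $\omega_n\le B+4h$.

By (A.5) and (A.6), the recursion in Lemma C.1 holds with
$$g_n=\frac2{1+\Lambda P_n},\qquad\rho_n=2B+4h+\max_i|z^i_{n+1}| .$$
Also $|e_1|\ge2E-4h-\max_i|z_1^i|$. In the rest of this proof, $C$ depends only on $N$ and $\Lambda$.

The analysis variance is at most one, so all members lie within $\sqrt k$ of the analysis mean $\hat m_n$. Put $\chi_{n+1}=|Z_{n+1}|^2/k$, which has mean one and is independent of $\mathcal F_n$. We always have $P_{n+1}\le Ch^2+2\chi_{n+1}$. On the event
$$\mathcal G_n=\big\{\operatorname{dist}(\hat m_n,h\mathbb Z)\le h/2-1-\sqrt k\big\},$$
all members lie on one step, and $P_{n+1}=\sigma^2\chi_{n+1}$.

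We now estimate the probability of $\mathcal G_n^c$. Fix $\sigma$ and $h$, and put $K^*_n=\Lambda P_n/(1+\Lambda P_n)$. By the upper bound on $P_n$ and Lemma A.1, the conditional laws of $P_n+1/P_n$ given $\mathcal F_{n-1}$ are uniformly tight.

Given $\mathcal F_{n-1}$ and the forecast ensemble, $\delta_n$ is uniform on an interval of length $2B$. If $\lambda_n<\Lambda$, then (2.2) confines $\delta_n$ to an interval that depends only on $P_n$ and the fixed constants. We can therefore choose $B$ so large that
$$\mathbb P\big(\lambda_n<\Lambda\ \text{ or }\ 2BK_n^*<h\;\big|\;\mathcal F_{n-1}\big)\le1/h .$$

When $2BK_n^*\ge h$, the point $m_n+K_n^*\delta_n$ is conditionally uniform on an interval of length at least $h$. Its distance from $h\mathbb Z$ then exceeds $h/2-1-\sqrt k$ with probability at most $4(1+\sqrt k)/h$. This point equals $\hat m_n$ when $\lambda_n=\Lambda$. Hence $\mathbb P(\mathcal G_n^c\mid\mathcal F_{n-1})\le C/h$, and
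$$\mathbb E\big[(1+\Lambda P_{n+1})^{1/4}\mid\mathcal F_{n-1}\big]\le(1+\Lambda\sigma^2)^{1/4}+Ch^{-1/2}.$$

Choose $\sigma$ small and $h$ large so that the right side is at most $2^{1/8}$, and then choose $B$ as above. We obtain
$$\mathbb E\big[g_{n+1}^{-1/4}\mid\mathcal F_{n-1}\big]\le2^{-1/8}.$$
Since $P_1=\sigma^2\chi_1$, we also have $\mathbb E g_1^{-1/4}\le2^{-1/8}$. Separating even and odd indices by the Cauchy–Schwarz inequality gives $\mathbb E\,\Pi_n^{-1/8}\le2^{-n/16}$. Lemma C.1 applies. ∎

**Proof of Theorem 4.3.** Take $H=R=I$, $Q=a^2I$ and $f(u)=au$. Let $x_n=ax_{n-1}+aw_n$, where $w_n$ and $v_n$ are standard Gaussian vectors, independent of each other, of the past and of the filter's draws. Then
$$X_n=a\big(Y_{n-1}+k^{-1/2}Z_n\big),\qquad e_n=a\big(\hat e_{n-1}+\bar z_n-w_n\big),$$
where $\bar z_n$ is the mean of the $z_n^i$. The mean $\bar z_n$ is independent of $Z_n$. By (A.3), $\|Y_{n-1}\|\le1+\|Z'_{n-1}\|$ for every value of $\lambda_{n-1}$, and $Y_0=0$.

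The range of $K_n$ lies in the range of $X_n$. Hence $|\hat e_n|\ge|e_n|\sin\phi_n$, where $\phi_n$ is the angle between $e_n$ and the range of $X_n$. The recursion in Lemma C.1 holds with
$$g_n=a\sin\phi_n,\qquad\rho_n=a|\bar z_{n+1}-w_{n+1}| .$$

Condition on $\mathcal F_{n-1}$ and $e_n$, and rotate coordinates so that $e_n$ lies along the first axis. Split $\sqrt k\,Y_{n-1}+Z_n$ into its first row $s^\top$ and the remaining $(d-1)\times k$ block $X'$. Since $k\le d-1$, Lemma A.1 applies to $X'^\top$. It shows that $X'^\top X'$ is invertible, and that $\|(X'^\top X')^{-1}\|^{1/2}$ has a bounded moment of order $\frac12$. Moreover,
$$\sin^2\phi_n=\min_b\big\{(1-s\cdot b)^2+|X'b|^2\big\}=\big(1+s^\top(X'^\top X')^{-1}s\big)^{-1}.$$
By the Cauchy–Schwarz inequality, the conditional expectation of $(\sin\phi_n)^{-1/4}$ is at most $C(1+\|Y_{n-1}\|)^{1/4}$, where $C$ depends only on $d$ and $N$.

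Let $\mathcal H_{n-1}$ contain everything generated up to the choice of $\lambda_{n-1}$, with $\mathcal H_0$ trivial. It determines $g_1,\dots,g_{n-1}$, and it is independent of $Z'_{n-1}$. Averaging over $Z'_{n-1}$ gives
$$\mathbb E\big[g_n^{-1/4}\mid\mathcal H_{n-1}\big]\le Ca^{-1/4}.$$
For large $a$ the right side is at most $\frac12$, so $\mathbb E\,\Pi_n^{-1/4}\le2^{-n}$. Lemma C.1 applies. ∎
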